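# A shooting proof of the Fredholm alternative for time-periodic hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kmit and Recke proved a Fredholm alternative for time-periodic $2\times2$ hyperbolic systems with reflection boundary conditions. We give a short, self-contained proof that reduces each Fourier mode to one scalar linear equation. It uses Gronwall's inequality, integration by parts and the Riemann–Lebesgue lemma. It needs no compact operators, dual spaces or abstract Fredholm criterion. The proof also removes the bounded variation hypothesis, answering a question of Kmit and Recke, and yields a necessary and sufficient condition for the Fredholm property.

## 1. The theorem

Fix $\omega>0$, $T=2\pi/\omega$, $\gamma\ge1$, numbers $r_0,r_1$, and functions $a,b,c,d\in L^\infty(0,1)$. Write
$$
w=\begin{pmatrix}u\\v\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
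M(x)=\begin{pmatrix}a(x)&b(x)\\c(x)&d(x)\end{pmatrix}.
$$
We denote the Euclidean norm by $|\cdot|$ and the norm of $L^2((0,1);\mathbb C^2)$ by $\|\cdot\|$. The product $y\cdot z=y_1z_1+y_2z_2$ is bilinear, with no conjugation.

We use the spaces of [1], up to a constant factor in the norms. The Hilbert space $W^\gamma$ consists of the functions $w(x,t)$ that are $T$-periodic in $t$, are square integrable on $(0,1)\times(0,T)$, and satisfy
$$
\|w\|_{W^\gamma}^2=\sum_{k\in\mathbb Z}(1+k^2)^\gamma\|w_k\|^2<\infty,
\qquad w_k(x)=\frac1T\int_0^T w(x,t)e^{-ik\omega t}\,dt .
$$
The space $V^\gamma=\{w\in W^\gamma:\partial_tw+J\partial_xw\in W^\gamma\}$ carries the graph norm, with derivatives taken in the sense of distributions. Its closed subspaces $V^\gamma(r_0,r_1)$ and $\tilde V^\gamma(r_0,r_1)$ are defined, respectively, by the following conditions on the traces at $x=0$ and $x=1$:
$$
u(0)=r_0v(0),\qquad v(1)=r_1u(1), \tag{1}
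$$
$$
v(0)=r_0u(0),\qquad u(1)=r_1v(1). \tag{2}
$$
The operator of the problem and its formal adjoint are
$$
L=\partial_t+J\partial_x+M:\ V^\gamma(r_0,r_1)\to W^\gamma,
$$
$$
\tilde L=-\partial_t-J\partial_x+M^{\top}:\ \tilde V^\gamma(r_0,r_1)\to W^\gamma .
$$
Let $A$ be the operator $L$ with $b$ and $c$ replaced by $0$. In the notation of [1], $L=A+B$ and $\tilde L=\tilde A+\tilde B$. Finally, put
$$
\alpha(x)=\int_0^xa,\qquad \delta(x)=\int_0^xd,\qquad
\Delta_k=e^{ik\omega+\delta(1)}-r_0r_1e^{-ik\omega-\alpha(1)} .
$$

**Theorem.** *Let $a,b,c,d\in L^\infty(0,1)$, with the data and the spaces either all real or all complex. Suppose that*
$$
\inf_{k\in\mathbb Z}|\Delta_k|>0. \tag{N}
$$
*Then:*

*(i) $A$ is an isomorphism from $V^\gamma(r_0,r_1)$ onto $W^\gamma$.*

*(ii) $L$ is Fredholm of index zero from $V^\gamma(r_0,r_1)$ into $W^\gamma$.*

*(iii) The image of $L$ is the set of all $F\in W^\gamma$ such that*
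$$
\int_0^T\!\!\int_0^1F\cdot z\,dx\,dt=0\quad\text{for all }z\in\ker\tilde L .
$$

*Conversely, if (N) fails, then $L$ is not Fredholm.*

The main theorem of [1] is (i)–(iii) for real data, under the assumptions $b,c\in BV(0,1)$ and $|r_0r_1|\ne\exp\int_0^1(a+d)$. The last assumption implies (N), because
$$
|\Delta_k|\ge\bigl|e^{\delta(1)}-|r_0r_1|e^{-\alpha(1)}\bigr|>0 .
$$
So the Theorem contains that result in full.

## 2. Previous work and what is new

**Earlier proofs.** Kmit and Recke [1] invert $A$ by Fourier series. They prove that $(BA^{-1})^2$ is compact, using the $BV$ hypothesis and a Kolmogorov–Riesz type criterion. They then apply an abstract Fredholm criterion, identify the dual of $W^\gamma$, prove regularity of the dual kernel, and compute the index separately.

Their paper [2] extends this scheme to $n\times n$ systems. For the present system it gives (i)–(iii) under (N), still with $b,c\in BV$. This is the strongest earlier statement in these spaces that I know.

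Kmit [3] presents the method as the construction of a parametrix. The papers [4, 5, 6] treat time-dependent coefficients in spaces of continuous functions, under smoothness assumptions. They shorten the abstract part by quoting Nikolsky's criterion: if $K^2$ is compact, then $I+K$ is Fredholm of index zero. They still have to prove that compactness. Sharpness of nonresonance conditions is discussed in [2, 4, 5].

**Borrowed ideas.** The Fourier decomposition and the numbers $\Delta_k$ come from [1]. Shooting and Green's identity are textbook tools for ordinary differential equations [7].

Step 3 below is an instance of a known principle: off-diagonal terms do not affect the leading high-frequency asymptotics of a characteristic determinant. This goes back to Birkhoff and Langer [8]. For Dirac systems with integrable potentials, see Savchuk–Shkalikov [9] and Lunyov–Malamud [10]. Related comparisons with the diagonal system underlie the spectral theory of hyperbolic semigroups [11, 12]. We need only real frequencies and prove that case directly in a few lines. No result of [1–6] or [8–12] is used.

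**What is new.** The main contribution is the proof. It replaces the compactness, duality and index arguments by the single scalar equation (7), from which the kernel, the adjoint kernel and the image are read off together. Assertion (i) is just the case $b=c=0$.

The proof also allows arbitrary $b,c\in L^\infty$, which is posed as an open question in [1, Remark 14]. A short addition shows that (N) is necessary for every such coupling. I have not found these two statements in the literature.

## 3. Proof of (i)–(iii)

We work over $\mathbb C$. For real data, the kernels and images of the complexified operators are the complexifications of the real ones, so the real case follows. Constants $C$ depend only on the fixed data, never on $k$ or on the right-hand side.

### Step 1. Fourier modes

The $k$-th Fourier coefficient of the distribution $\partial_tw+J\partial_xw$ is $ik\omega w_k+Jw_k'$. Also, multiplication by $M$ is bounded on $W^\gamma$. Hence, for $w,F\in W^\gamma$, we have $w\in V^\gamma$ and $(\partial_t+J\partial_x+M)w=F$ if and only if every $w_k$ lies in $H^1$ and solves
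$$
Jw_k'+(ik\omega+M)w_k=F_k. \tag{3}
$$
In that case $\sum_k\|w_k'\|^2<\infty$, since $\gamma\ge1$. The Fourier series of $w$ therefore converges in $H^1((0,1);L^2(0,T))$, and the traces of $w$ have Fourier coefficients $w_k(0)$ and $w_k(1)$. So $w$ satisfies (1) if and only if every $w_k$ does.

In the same way, $z\in W^\gamma$ lies in $\ker\tilde L$ if and only if, for every $k$, the coefficient $\psi=z_{-k}$ satisfies (2) and
$$
-J\psi'+(ik\omega+M^\top)\psi=0. \tag{4}
$$

Equations (3) and (4) both have the form
$$
y'=\pm ik\omega Jy+Ny+h,
$$
where $N$ is bounded and independent of $k$. Their initial value problems are uniquely solvable in $H^1$. Multiplying $y$ by the unitary matrix $e^{\mp ik\omega xJ}$ removes the first term on the right and preserves the pointwise norms of $y$, $N$ and $h$. Gronwall's inequality thus gives, uniformly in $k$,
$$
|y(x)|\le C\bigl(|y(x_0)|+\|h\|\bigr)\qquad\text{for all }x,x_0\in[0,1]. \tag{5}
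$$

### Step 2. Each mode is one scalar equation

Let $\psi_k=(\varphi_k,\chi_k)$ be the solution of (4) with $\psi_k(1)=(r_1,1)$, and set
$$
D_k=\chi_k(0)-r_0\varphi_k(0).
$$
The solutions of (4) that satisfy the condition at $x=1$ in (2) are the multiples of $\psi_k$. Moreover, $\psi_k$ satisfies the condition at $x=0$ in (2) if and only if $D_k=0$.

The solutions $w_k=(u_k,v_k)$ of (3) that satisfy the condition at $x=0$ in (1) are parametrized by one number $s_k\in\mathbb C$, through $w_k(0)=s_k(r_0,1)$. By (5),
$$
\|w_k\|\le C\bigl(|s_k|+\|F_k\|\bigr). \tag{6}
$$
Equations (3) and (4) give $(Jw_k\cdot\psi_k)'=F_k\cdot\psi_k$. Integrating, we obtain
$$
\int_0^1F_k\cdot\psi_k\,dx=\bigl[u_k\varphi_k-v_k\chi_k\bigr]_0^1=r_1u_k(1)-v_k(1)+D_ks_k .
$$
Therefore $w_k$ also satisfies the condition at $x=1$ in (1) if and only if
$$
\boxed{\,D_k\,s_k=\int_0^1F_k\cdot\psi_k\,dx.\,} \tag{7}
$$

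### Step 3. $D_k-\Delta_k\to0$ as $|k|\to\infty$

Put $p_k=e^{-ik\omega x-\alpha}\varphi_k$ and $q_k=e^{ik\omega x+\delta}\chi_k$. Then
$$
D_k=q_k(0)-r_0p_k(0),\qquad \Delta_k=q_k(1)-r_0p_k(1), \tag{8}
$$
and (4) becomes
$$
p_k'=c\,e^{-\alpha-\delta}e^{-2ik\omega x}q_k,\qquad
q_k'=-b\,e^{\alpha+\delta}e^{2ik\omega x}p_k. \tag{9}
$$
By (5) and (9), the functions $p_k,q_k,p_k',q_k'$ are bounded in $L^\infty$, uniformly in $k$. The functions
$$
G_k(x)=\int_x^1c(\xi)e^{-\alpha(\xi)-\delta(\xi)}e^{-2ik\omega \xi}\,d\xi
$$
are also uniformly bounded, and they tend to $0$ at every $x$ by the Riemann–Lebesgue lemma. Integration by parts and dominated convergence give
$$
p_k(1)-p_k(0)=-\int_0^1G_k'q_k\,dx=G_k(0)q_k(0)+\int_0^1G_kq_k'\,dx\longrightarrow0 .
$$
The same argument for the second equation in (9) gives $q_k(1)-q_k(0)\to0$. The claim now follows from (8).

### Step 4. Conclusion

By (N) and Step 3, the set $S=\{k:D_k=0\}$ is finite, and $|D_k|^{-1}\le C$ for all $k\notin S$.

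*Kernels.* For $F=0$, equation (7) leaves $s_k$ free if $k\in S$ and forces $s_k=0$ otherwise. Hence $\dim\ker L=\#S$. By Steps 1 and 2, $\ker\tilde L$ has the basis $\psi_k(x)e^{-ik\omega t}$, $k\in S$.

*Image.* If $F\in\operatorname{im}L$, then (7) gives
$$
\int_0^1F_k\cdot\psi_k\,dx=0\qquad\text{for all }k\in S. \tag{10}
$$
Conversely, let $F\in W^\gamma$ satisfy (10). Put $s_k=0$ for $k\in S$, and define $s_k$ by (7) for $k\notin S$. Then (7) holds for all $k$. Since $\|\psi_k\|\le C$ by (5), we have $|s_k|\le C\|F_k\|$. So (6) gives
$$
\|w_k\|\le C\|F_k\| . \tag{11}
$$
Thus $w=\sum_kw_ke^{ik\omega t}$ lies in $W^\gamma$. By Step 1, $w\in V^\gamma(r_0,r_1)$ and $Lw=F$.

The image of $L$ is therefore described exactly by (10). In view of the basis of $\ker\tilde L$, this is (iii).

The $\#S$ functionals in (10) are continuous. They are linearly independent, since they are nonzero and involve different Fourier modes. So the image is closed and has codimension $\#S=\dim\ker L$. This is (ii).

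Finally, if $b=c=0$, then (8) and (9) give $D_k=\Delta_k$, so $S$ is empty and $A$ is bijective. Its inverse is bounded by (11) and the identity $\partial_tw+J\partial_xw=F-Mw$. This is (i). ∎

## 4. Necessity of (N)

This section is not needed for the theorem of [1]. Note that Steps 1–3 did not use (N).

Put $\rho=r_0r_1e^{-\alpha(1)-\delta(1)}$, so that
$$
|\Delta_k|=|e^{\delta(1)}|\,|e^{2ik\omega}-\rho|. \tag{12}
$$
Suppose that $\inf_k|\Delta_k|=0$. By the pigeonhole principle there are integers $n_j\to\infty$ with $e^{2in_j\omega}\to1$. Then $|\Delta_{k+n_j}|\to|\Delta_k|$ for each $k$, so $\liminf_{k\to\infty}|\Delta_k|=0$. By Step 3, $D_k\to0$ along some sequence $k\to\infty$. We restrict $k$ to this sequence.

Since $|\psi_k(1)|\ge1$, estimate (5) gives $1\le C\|\psi_k\|$. Hence
$$
F_k=D_k\,\overline{\psi_k}\,/\,\|\psi_k\|^2
$$
satisfies $\|F_k\|\to0$. For this right-hand side, (7) holds with $s_k=1$. The corresponding solution $w_k$ of (3), (1) has $|w_k(0)|\ge1$, so (5) gives $1\le C(\|w_k\|+\|F_k\|)$.

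The functions $w_ke^{ik\omega t}$ are mutually orthogonal in $V^\gamma(r_0,r_1)$, and
$$
\frac{\|L(w_ke^{ik\omega t})\|_{W^\gamma}}{\|w_ke^{ik\omega t}\|_{V^\gamma}}\le\frac{\|F_k\|}{\|w_k\|}\longrightarrow0 .
$$
So $L$ maps an orthonormal sequence to a sequence tending to zero. A Fredholm operator cannot do this, because it is bounded below on the orthogonal complement of its finite-dimensional kernel. ∎

By (12), the Theorem says that $L$ is Fredholm if and only if $\rho$ lies outside the closure of $\{e^{2ik\omega}:k\in\mathbb Z\}$. For real data, the Fredholm property therefore fails in exactly two cases, whatever $b$ and $c$ are:

- $\rho=1$;
- $\rho=-1$, and $\omega/\pi$ is either irrational or a fraction with even denominator in lowest terms.
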